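# An elementary proof of the Oh–Stefanov growth bound for the periodic generalized KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Stefanov proved that the $H^s$ norm of an $H^1$-bounded solution of the periodic generalized KdV equation grows at most like $t^{s-1+\varepsilon}$, for every real $s>1$ and every polynomial nonlinearity. We give a short, self-contained proof, which also removes the $\varepsilon$. It uses a calculus identity, an elementary lattice point count, the Cauchy–Schwarz inequality and one integration by parts in time.

## 1. Introduction

Let $P$ be a real polynomial. We consider real-valued solutions of

$$
u_t+u_{xxx}=\partial_xP(u),\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1}
$$

We write $u=\sum_k u_ke^{ikx}$ and $\langle k\rangle=\max(1,|k|)$. For functions and for sequences we put $\|u\|_s^2=\sum_k\langle k\rangle^{2s}|u_k|^2$.

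### Known results

The study of polynomial bounds on high Sobolev norms goes back to Bourgain [3]. For solutions of (1) that stay bounded in $H^1$, the following is known.

- Staffilani [14] obtained the growth rate $t^{2s}$ for monomial $P$.
- Oh and Stefanov [9, Theorem 3] proved, for every polynomial $P$, every real $s>1$ and every $\varepsilon>0$, that
$$
\|u(t)\|_s\le C\langle t\rangle^{s-1+\varepsilon}. \tag{2}
$$
They iterate a nonlinear smoothing theorem and induct on $s$. The smoothing theorem rests on a gauge transform, the local theory in Bourgain spaces, Strichartz estimates, a normal form, and cancellations among the terms that the normal form produces.
- Planchon, Tzvetkov and Visciglia [10] obtained the better exponent $(s-1)/2+\varepsilon$ for integer $s$ and monomial $P$. They use modified energies, together with the gauge transform, Bourgain spaces and Bourgain's $L^6$ estimate.

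Shin [12] has extended the smoothing approach to equations with weaker dispersion. To my knowledge, the proof in [9] is the only previous proof of (2) in its full range.

### What is new

**Theorem.** *Let $1\le r<s$ be real numbers and let $A>0$. There is a constant $C=C(s,P,A)$ with the following property. If $T>0$ and $u\in C([0,T];H^s(\mathbb T))$ is a real-valued distributional solution of (1) with $\sup_{0\le t\le T}\|u(t)\|_r\le A$, then*

$$
\sup_{0\le t\le T}\|u(t)\|_s\le \sqrt2\,\|u(0)\|_s+C(1+T)^{s-r}.
$$

Negative times are covered by the symmetry $u(t,x)\mapsto u(-t,-x)$. The case $r=1$ is therefore (2) at full strength, with $\varepsilon=0$. Integer values of $r$ give the closing corollary of [9], again with $\varepsilon=0$.

The theorem applies to every solution that is continuous in $H^s$, and in particular to the solutions considered in [9]. It also rules out blow-up of the $H^s$ norm while the $H^1$ norm stays bounded.

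The main contribution is the proof, which is contained in Sections 2 and 3 and quotes no result about dispersive equations. It needs no gauge transform, space-time function spaces, Strichartz estimates or well-posedness theory. There is no splitting into resonant and nonresonant interactions, no iteration in time and no induction on $s$.

The smoothing theorem of [9] is bypassed and is not reproved here. Where [10] applies, its exponent remains better than ours. The removal of $\varepsilon$ appears to be new for non-integer $s$.

### The idea and its sources

We estimate only the energy carried by frequencies above a threshold $K$. Its time derivative has a symmetric symbol $G=\sum g(k_j)$ with $g$ odd. A pair of opposite frequencies, which is what forces the gauge transform in [9], simply cancels in $G$.

For an interaction with largest frequency $N$ and phase $\Omega=\sum k_j^3$, integration in time gains a factor $N/(N+|\Omega|)$, whether or not $\Omega$ vanishes. One fixed-time inequality then shows that the high-frequency energy changes little over times small compared with $K$.

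Several ingredients are borrowed.

- Weighted energies and their symmetrization come from the I-method [4] and its "upside-down" form [6, 13].
- Integration by parts in time is the normal form method [1, 11].
- The comparison of $\Omega$ with its factorized four-frequency version is standard; see [5, 9, 12]. We apply it to $G$ and $\Omega$ at once.
- Combining Cauchy–Schwarz with a count of level sets of $\Omega$ follows [2, 7]. Our level sets have width $N$, which corresponds to the time scale $1/N$ of short-time estimates such as those in [8].
- A frequency threshold proportional to time is used in [9].

## 2. A fixed-time inequality

Fix $n\ge2$ and $s>1$. Let $g\in C^3(\mathbb R)$ be an odd function with

$$
|g'(x)|\le B|x|^{2s},\qquad |g'''(x)|\le B|x|^{2s-2}. \tag{3}
$$

In this section, implicit constants depend only on $n$, $s$ and $B$.

Let $\Gamma_n$ be the set of $\mathbf k=(k_1,\dots,k_n)\in\mathbb Z^n\setminus\{\mathbf 0\}$ with $k_1+\dots+k_n=0$. Individual entries may vanish. For $\mathbf k\in\Gamma_n$ put

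$$
N=\max_j|k_j|\ge 1,\qquad \Omega=\sum_j k_j^3,\qquad G=\sum_j g(k_j).
$$

Call $\mathbf k$ *ordered* if $|k_1|\ge\dots\ge|k_n|$. We set $k_j=0$ for $j>n$.

**Lemma 1.** *For ordered $\mathbf k\in\Gamma_n$,*

$$
|G|\lesssim N^{2s-2}\bigl(|\Omega|+|k_3k_4k_5|\bigr).
$$

*Proof.* If $a+b+c+d=0$, then

$$
g(a)+g(b)+g(c)+g(d)=-\frac12\int_0^{a+b}\!\!\int_0^{a+c}\!\!\int_0^{b+c}g'''(d+x+y+z)\,dz\,dy\,dx. \tag{4}
$$

Indeed, the triple integral equals

$$
g(-d)-g(a)-g(b)-g(c)+g(-a)+g(-b)+g(-c)-g(d),
$$

and $g$ is odd. For the function $x^3$, identity (4) reads

$$
a^3+b^3+c^3+d^3=-3(a+b)(a+c)(b+c). \tag{5}
$$

Take $(a,b,c)=(k_1,k_2,k_3)$ and $d=\sum_{j\ge4}k_j$. Let $G_*$ and $\Omega_*$ be the left sides of (4) and (5). The argument of $g'''$ in (4) is $O(N)$, so

$$
|G_*|\lesssim N^{2s-2}|\Omega_*|.
$$

Since $|d-k_4|\le n|k_5|$ and $|d|\le n|k_4|$, the mean value theorem gives

$$
|G-G_*|\le|g(k_4)-g(d)|+\sum_{j\ge5}|g(k_j)-g(0)|\lesssim|k_4|^{2s}|k_5|\le N^{2s-2}|k_3k_4k_5|.
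$$

In the same way, $|\Omega-\Omega_*|\lesssim k_4^2|k_5|\le|k_3k_4k_5|$. These three estimates prove the lemma. ∎

**Lemma 2.** *Let $N\ge1$, $\ell$ and $\mu$ be integers. Let $S$ be the set of integer points $(a,b,c,d)\in[-N,N]^4$ with $a+b+c+d=\ell$, and let $\Phi=\mu+a^3+b^3+c^3+d^3$. Then, with an absolute constant,*

$$
\sum_S\frac1{(N+|\Phi|)^2}\lesssim1.
$$

*Proof.* We count the points of $S$ at which $\Phi$ lies in a given interval of length $N$. Fix $c$ and $p=a+b$, where $|p|\le2N$. This determines $d$, so it remains to count the values of $a$. We have

$$
a^3+b^3=\tfrac14p^3+3p\,(a-p/2)^2.
$$

If $p\ne0$, then $(a-p/2)^2$ is confined to an interval of length $N/(3|p|)$. Hence $|a-p/2|$ is confined to an interval of length at most $\sqrt{N/(3|p|)}$. As $|p|\le 2N$, this leaves $O(\sqrt{N/|p|})$ values of $a$. If $p=0$, there are at most $2N+1$ values of $a$.

Summing over $c$ and $p$, the number of points is

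$$
\lesssim N\Bigl(N+\sum_{0<|p|\le2N}\sqrt{N/|p|}\Bigr)\lesssim N^2.
$$

The points with $jN\le|\Phi|<(j+1)N$ therefore contribute $O((j+1)^{-2})$ to the sum. Now sum over $j\ge0$. ∎

**Proposition 3.** *For every nonnegative sequence $(w_k)_{k\in\mathbb Z}$,*

$$
\sum_{\mathbf k\in\Gamma_n}\frac{N^2|G|}{N+|\Omega|}\,w_{k_1}\cdots w_{k_n}\lesssim\|w\|_s^2\,\|w\|_1^{n-2}.
$$

*Proof.* By symmetry we may restrict all sums to ordered $\mathbf k\in\Gamma_n$. Then $N=|k_1|\le(n-1)|k_2|$.

Put $\alpha_k=\langle k\rangle^sw_k$ and $\beta_k=\langle k\rangle w_k$. By Lemma 1, the summand is

$$
\lesssim N^{2s}\Bigl(1+\frac{|k_3k_4k_5|}{N+|\Omega|}\Bigr)w_{k_1}\cdots w_{k_n}
\lesssim\rho(\mathbf k)\,\alpha_{k_1}\alpha_{k_2}\beta_{k_3}\cdots\beta_{k_n},
$$

where

$$
\rho(\mathbf k)=\prod_{j=3}^n\frac1{\langle k_j\rangle}+\frac{\mathbf 1_{n\ge5}}{N+|\Omega|}\prod_{j=6}^n\frac1{\langle k_j\rangle},
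$$

and empty products equal $1$.

For each fixed $k_1$, and hence fixed $N$, we claim that

$$
\sum_{k_2,\dots,k_n}\rho(\mathbf k)^2\lesssim1. \tag{6}
$$

For the first term of $\rho$, this holds because $k_2$ is determined by the other frequencies and $\sum_k\langle k\rangle^{-2}<\infty$. For the second term, fix $k_6,\dots,k_n$, apply Lemma 2 to $(k_2,k_3,k_4,k_5)$, and then sum over $k_6,\dots,k_n$.

By Cauchy–Schwarz,

$$
\sum\rho\,\alpha_{k_1}\alpha_{k_2}\beta_{k_3}\cdots\beta_{k_n}
\le\Bigl(\sum\rho^2\alpha_{k_1}^2\Bigr)^{1/2}\Bigl(\sum\alpha_{k_2}^2\beta_{k_3}^2\cdots\beta_{k_n}^2\Bigr)^{1/2}.
$$

The first factor is $\lesssim\|w\|_s$ by (6). The second is at most $\|w\|_s\|w\|_1^{n-2}$, because $k_1$ is determined by $k_2,\dots,k_n$. ∎

## 3. Proof of the theorem

Implicit constants now depend only on $s$, $P$ and $A$. The constant term of $P$ does not affect (1), so we may write $P(z)=\sum_{n=2}^Dc_nz^{n-1}$. Since $P(u)$ is continuous on $[0,T]\times\mathbb T$, each $u_k$ is $C^1$ in time and satisfies

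$$
u_k'=ik^3u_k+ik\,P(u)_k. \tag{7}
$$

Put

$$
X=\sup_{0\le t\le T}\|u(t)\|_s^2<\infty,\qquad w_k(t)=|u_k(t)|+|P(u(t))_k|.
$$

We have $\sum_k|u_k|\lesssim\|u\|_1\le A$. For $\sigma\in\{1,s\}$, the inequality $\langle k_1+\dots+k_p\rangle^\sigma\le p^\sigma\sum_j\langle k_j\rangle^\sigma$ and Young's inequality $\ell^2*\ell^1\subset\ell^2$ then give $\|P(u)\|_\sigma\lesssim\|u\|_\sigma$. Hence, for $0\le t\le T$,

$$
\|w(t)\|_1\lesssim1,\qquad\|w(t)\|_s^2\lesssim X. \tag{8}
$$

**Step 1: the high-frequency energy.** Fix a smooth even function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $K\ge1$ and $R\ge2K$ define

$$
m(x)=|x|^{2s}\bigl(\chi(x/R)-\chi(x/K)\bigr),\qquad g(x)=x\,m(x),\qquad Q(t)=\sum_km(k)|u_k(t)|^2.
$$

The cutoff at $R$ serves only to make $Q$ a finite sum.

The function $g$ is smooth, odd and bounded, and it vanishes on $[-K,K]$. For $0\le j\le3$ we have $|\partial_x^j[\chi(x/L)]|\lesssim|x|^{-j}$, uniformly in $L>0$. So $g$ satisfies (3) with a constant $B$ independent of $K$ and $R$.

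Since $u$ is real, $|u_k|^2=u_ku_{-k}$. When we differentiate this using (7), the linear terms cancel. Expanding $P(u)$ and symmetrizing in the frequencies, we get

$$
Q'=-2i\sum_kg(k)\,u_kP(u)_{-k}=-2i\sum_{n=2}^D\frac{c_n}n\sum_{\mathbf k\in\Gamma_n}G\,U_{\mathbf k},
\qquad U_{\mathbf k}=u_{k_1}\cdots u_{k_n}. \tag{9}
$$

We may integrate (9) term by term in time, because $G$ is bounded and $\sum_{\mathbf k}|U_{\mathbf k}|\le(\sum_k|u_k|)^n\lesssim1$.

**Step 2: integration in time.** Fix $\mathbf k\in\Gamma_n$, and write $U=U_{\mathbf k}$ and $W=w_{k_1}\cdots w_{k_n}$. By (7) and the product rule,

$$
|U|\le W,\qquad|U'-i\Omega U|\le nNW.
$$

Integrating these over $[0,t]$, where $t\le T$, gives

$$
N\Bigl|\int_0^tU\Bigr|\le N\int_0^tW,\qquad
|\Omega|\,\Bigl|\int_0^tU\Bigr|\le W(0)+W(t)+nN\int_0^tW.
$$

Add the two inequalities and multiply by $|G|/(N+|\Omega|)$. We have $G=0$ unless $N>K$, and in that case $1\le N\le N^2/K$. Therefore

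$$
\Bigl|G\int_0^tU\Bigr|\lesssim\frac1K\cdot\frac{N^2|G|}{N+|\Omega|}\Bigl(W(0)+W(t)+\int_0^tW\Bigr).
$$

Sum over $\mathbf k$ and $n$, applying Proposition 3 and (8) at each fixed time. By (9),

$$
|Q(t)-Q(0)|\le C_0\,\frac{1+T}K\,X\qquad(0\le t\le T), \tag{10}
$$

where $C_0=C_0(s,P,A)\ge1$ is independent of $K$, $R$ and $T$.

**Step 3: the choice of $K$.** Take $K=2C_0(1+T)$. We have $0\le m(k)\le|k|^{2s}$, and $m(k)=|k|^{2s}$ for $2K\le|k|\le R$. Letting $R\to\infty$ in (10) therefore gives

$$
\sum_{|k|\ge2K}|k|^{2s}|u_k(t)|^2\le\|u(0)\|_s^2+\tfrac12X.
$$

The remaining frequencies are controlled by the hypothesis:

$$
\sum_{|k|<2K}\langle k\rangle^{2s}|u_k(t)|^2\le(2K)^{2(s-r)}A^2.
$$

Add these two bounds and take the supremum over $t\in[0,T]$. Since $X$ is finite, we may absorb $\frac12X$ into the left side, and we obtain

$$
X\le2\|u(0)\|_s^2+2A^2\bigl(4C_0(1+T)\bigr)^{2(s-r)}.
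$$

Taking square roots proves the theorem, with $C=\sqrt2\,A\,(4C_0)^{s-1}$. ∎
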